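# Derivators and their extensions to toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck conjectured in 1991 that every derivator extends from small categories to toposes, in an essentially unique way. We disprove both assertions for local extensions in the sense of Alexandre. We construct an abelian category with exact filtered colimits whose derivator has no local extension, even to the toposes with enough points. We also exhibit a commutative ring whose derivator has continuum many inequivalent extensions to all toposes, each satisfying all the proposed axioms. Our main tool is that every extension of a derivator automatically satisfies hyperdescent. As applications, we show that a compactly generated derivator has a unique local extension to the toposes with enough points, and that the derivator of a commutative noetherian ring has a unique extension to all toposes satisfying all the axioms.

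**Contents.** 1. Introduction. 2. Preliminaries. 3. From functoriality to hyperdescent. 4. Derivators which do not extend. 5. Extensions of presentable derivators. 6. The derivator of a commutative ring.

## 1 Introduction

A derivator describes a homotopy theory through its categories $\mathbb D(A)$ of coherent presheaves on all small categories $A$. The motivating example comes from an abelian category $\mathcal A$, for which $\mathbb D(A)$ is the derived category of $\mathcal A^{A^{op}}$. When $\mathcal A$ is the category of modules over a ring $R$, this is the derived category of $R$-modules in the presheaf topos $\widehat A$, and the same definition makes sense in any topos.

In his letter to Thomason [Gr], Grothendieck conjectured that this is a general phenomenon: a derivator should extend to a 2-functor on toposes, always and in an essentially unique way.

The letter does not list the axioms that an extension should satisfy. These were recently supplied by Alexandre [Al]. There are four basic axioms, among them the existence of direct images. There is also a *locality* axiom, asking that the direct image of an embedding be fully faithful, and there are two conservativity axioms, along points and along surjections. Alexandre shows that uniqueness fails without locality. For toposes with enough points, he proves that local extensions which are conservative along points are unique, and he constructs an extension of every locally presentable derivator.

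Grothendieck's statement, however, concerns arbitrary derivators and arbitrary toposes. In this paper we show that existence fails for arbitrary derivators, and that uniqueness fails on arbitrary toposes. Both counterexamples are derivators of abelian categories.

For existence, we construct an abelian category whose derivator has no local extension to any class of toposes containing $\mathbf{Sh}(\mathbb Q)$ (Theorem 4.3.2). Replacing locality by conservativity along surjections does not help (Theorem 4.4.1). For uniqueness, we show that the derivator of the ring of locally constant functions on the Cantor space has continuum many extensions satisfying all seven axioms (Theorem 6.1.2). Hence no selection of these axioms makes the conjecture true.

We then prove the conjecture in two cases. For compactly generated derivators, such as those of spaces and of spectra, locality alone forces uniqueness on toposes with enough points (Theorem 5.2.1). For the derivator of a commutative noetherian ring, existence and uniqueness hold on all toposes (Theorem 6.2.2).

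Two questions are not decided here. We do not know whether every derivator has an extension satisfying only the four basic axioms, nor whether the seven axioms determine the extension of the derivator of spaces to toposes without enough points.

The paper is divided as follows.

Section 2 fixes the notation, and recalls the axioms and the results of Cisinski, Joyal and Jardine on which we rely.

Section 3 studies what functoriality alone imposes on an extension. We show that an extension is determined on every geometric morphism between presheaf toposes. Applying this to the classifying topos of simplicial maps, we obtain hyperdescent. We then describe local extensions as families of categories of hypersheaves.

Section 4 contains the two non-existence theorems. The main one uses an abelian category of eventually vanishing transfinite towers of modules. A local extension would produce a tower which never vanishes.

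Section 5 treats presentable derivators. We record that Lurie's tensor product extends them to all toposes, and we prove the uniqueness theorem for compactly generated ones.

Section 6 is about commutative rings. Every faithfully flat module gives an extension, and these extensions can differ because such a module need not remain faithful in a topos without points. Over a noetherian ring we show that there is only one extension.

## 2 Preliminaries

We fix a universe, and all ordinals are small. Toposes are Grothendieck toposes. We write $\varphi^{-1}$ for the inverse image functor of a geometric morphism $\varphi$, and $y$ for Yoneda embeddings. A functor $u:A\to B$ induces a geometric morphism $\widehat u:\widehat A\to\widehat B$, whose inverse image is the restriction $u^*$. The terminal category is $e$.

### 2.1 Derivators and local weak equivalences

A *derivator* is a 2-functor $\mathbb D$ on $\mathbf{Cat}$, contravariant in functors and in natural transformations, with the following properties. It sends sums to products. Isomorphisms in $\mathbb D(A)$ are detected by the evaluations $Z\mapsto Z(a)\in\mathbb D(e)$. Each $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$, computed by the usual pointwise formulas. We write $\mathbf{Hot}$ for the derivator of simplicial sets.

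**Theorem 2.1.1** (Cisinski [Ci1, Ci2]).

(i) *If $\mathcal M$ is a complete and cocomplete model category, then $A\mapsto \mathrm{Ho}(\mathcal M^{A^{op}})$ is a derivator.*

(ii) *Let $\mathbb D$ be a derivator and $M\in\mathbb D(e)$. Up to isomorphism, there is a unique morphism of derivators $-\otimes M:\mathbf{Hot}\to\mathbb D$ which commutes with the functors $u_!$ and sends the point to $M$.*

In particular, $-\otimes M$ preserves coproducts, and $\mathrm{Hom}(y(a)\otimes M,Z)\cong\mathrm{Hom}(M,Z(a))$.

A map of simplicial objects in a topos $X$ is a *local weak equivalence* if it induces isomorphisms on all homotopy sheaves. For a finite simplicial set $A$ and a simplicial object $K$ of $X$, let $K^A\in X$ be the object of maps from $A$ to $K$. A *local fibration* is a map $K\to L$ such that $K^B\to K^A\times_{L^A}L^B$ is an epimorphism for every horn inclusion $A\subset B$.

**Proposition 2.1.2** (Joyal, Jardine; see [Ja], [Be]).

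(i) *The monomorphisms and the local weak equivalences define a combinatorial model structure on the simplicial objects of $X$.*

(ii) *Local weak equivalences are preserved by inverse images, and reflected by the inverse images of surjections. In $\widehat A$ they are the objectwise weak equivalences, and in a slice $X/U$ they are those of $X$.*

(iii) *If a local fibration $K\to L$ is a local weak equivalence, then $K^B\to K^A\times_{L^A}L^B$ is an epimorphism for every inclusion $A\subset B$ of finite simplicial sets.*

### 2.2 Extensions of a derivator

By a *domain* we mean a full sub-2-category of the 2-category of toposes which contains the presheaf toposes.

**Definition 2.2.1.** An *extension* of a derivator $\mathbb D$ to a domain is a pseudofunctor $\mathbb E$, together with an equivalence $\mathbb E(\widehat A)\simeq\mathbb D(A)$ which is pseudonatural in $A\in\mathbf{Cat}$. Here $\mathbb E$ assigns a category $\mathbb E(X)$ to each topos of the domain, a functor $\varphi^*:\mathbb E(Y)\to\mathbb E(X)$ to each $\varphi:X\to Y$, and a transformation $\varphi^*\Rightarrow\psi^*$ to each transformation $\varphi^{-1}\Rightarrow\psi^{-1}$.

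Two extensions are *equivalent* if there is a pseudonatural equivalence between them which is compatible, up to isomorphism, with their identifications with $\mathbb D$.

We identify $\mathbb E(\widehat A)$ with $\mathbb D(A)$. The axioms considered in [Al] are the following.

- **(Sum)** $\mathbb E$ sends sums of toposes to products of categories.
- **(Dir)** Every $\varphi^*$ has a right adjoint $\varphi_*$.
- **(Ét)** For the pullback of any $\varphi$ along an étale morphism $j$, the base change map $j^*\varphi_*\to\varphi'_*j'^*$ is invertible.
- **(Foc)** $\varphi^*$ is conservative for every focal surjection $\varphi$. A focal morphism is composed of an étale morphism and of an embedding whose inverse image has a left exact left adjoint.
- **(Loc)** $\varphi_*$ is fully faithful for every embedding $\varphi$.
- **(Pt)** If $X$ has enough points, the functors $x^*$, for $x$ a point of $X$, are jointly conservative.
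- **(Surj)** $\varphi^*$ is conservative for every surjection $\varphi$.

The first four are the basic axioms. We call an extension *local* if it satisfies (Dir) and (Loc), without assuming any other axiom.

## 3 From functoriality to hyperdescent

By definition, an extension is prescribed only on the geometric morphisms of the form $\widehat u$. In this section we show that this constrains it on every topos. Throughout, $\mathbb E$ is an extension of an arbitrary derivator $\mathbb D$, and all toposes belong to its domain.

### 3.1 Morphisms between presheaf toposes

A functor $u:B\to C$ is *flat* if $u_!:\widehat B\to\widehat C$ is left exact. Equivalently, the colimits in the pointwise formula for $u_!$ are filtered. In this case $u_!$ is the inverse image of a geometric morphism $u^\natural:\widehat C\to\widehat B$. Pseudofunctors preserve adjunctions, so $(u^\natural)^*$ is left adjoint to $u^*:\mathbb D(C)\to\mathbb D(B)$. Thus
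$$(u^\natural)^*\cong u_!,\qquad (u^\natural)_*\cong u^*. \tag{1}$$

Let $i:X\to\widehat C$ be a geometric morphism and $x$ a point of $X$. A *neighbourhood* of $x$ is an object $c\in C$ together with an element of $x^{-1}i^{-1}y(c)$. The *stalk* $Z_x$ of an object $Z\in\mathbb D(C)$ is the filtered homotopy colimit of the $Z(c)$ over the neighbourhoods of $x$. The second point of the next proposition is the stalk formula, which also appears in [Al].

**Proposition 3.1.1.**

(i) *Let $\varphi:\widehat C\to\widehat B$ be any geometric morphism, and $M\in\mathbb D(e)$. Then $\varphi^*(K\otimes M)\cong(\varphi^{-1}K)\otimes M$, naturally in the simplicial presheaf $K$ on $B$.*

(ii) *For $i:X\to\widehat C$ and a point $x$ of $X$, we have $x^*i^*Z\cong Z_x$, naturally in $Z\in\mathbb D(C)$.*

*Proof.* Let $C'$ be the collage of $\varphi$. It contains $C$ and $B$ as disjoint full subcategories, with $C'(c,b)=(\varphi^{-1}y(b))(c)$ and $C'(b,c)=\emptyset$. Let $v:C\to C'$ and $u:B\to C'$ be the inclusions.

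On presheaves of sets we have $v^*u_!\cong\varphi^{-1}$, since both functors preserve colimits and they agree on representables. We also have $u^*u_!\cong\mathrm{id}$. Both composites are left exact, so $u$ is flat. Hence $\varphi\cong u^\natural\,\widehat v$, and (1) gives $\varphi^*\cong v^*u_!$ on $\mathbb D(B)$.

Filtered colimits of simplicial sets are homotopy colimits, so the ordinary Kan extension $u_!K$ is also the homotopy Kan extension. Since $-\otimes M$ commutes with $u_!$ and $v^*$, we obtain (i). For (ii), apply the factorization to $ix:\widehat e\to\widehat C$ and use the pointwise formula for $u_!$. ∎

### 3.2 The hyperdescent theorem

We now apply the previous proposition to a classifying topos. The mapping cylinder argument below is a local form of the fact that weak equivalences of simplicial sets are filtered colimits of finite ones [BS, RR].

**Theorem 3.2.1.** *Let $i:X\to\widehat C$ be a geometric morphism. Let $f$ be a map of simplicial presheaves on $C$ such that $i^{-1}f$ is a local weak equivalence. Then $i^*(f\otimes M)$ is invertible for every $M\in\mathbb D(e)$.*

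*Proof.* Up to objectwise weak equivalence, we may assume that $f$ is objectwise a Kan fibration. Then $h=i^{-1}f:K\to L$ is a local fibration and a local weak equivalence.

Let $\mathcal F$ be a skeleton of the category whose objects are the maps between finite simplicial sets and whose arrows are the commutative squares. These are the finitely presentable objects of the category of simplicial maps. Hence $[\mathcal F,\mathbf{Set}]$ classifies maps of simplicial objects [Jo, D3.1]. The generic map $\gamma$ takes the value $a$ at $a\in\mathcal F$. If $\chi_h:X\to[\mathcal F,\mathbf{Set}]$ classifies $h$, then $\chi_h^{-1}$ sends $\mathcal F(a,-)$, for $a:A\to B$, to
$$\{a,h\}=K^A\times_{L^A}L^B .$$

Let $\mathcal W\subset\mathcal F$ be the full subcategory of weak equivalences. Restriction to $\mathcal W$ is the inverse image of an embedding $\iota:[\mathcal W,\mathbf{Set}]\to[\mathcal F,\mathbf{Set}]$. A subfunctor of $\mathcal F(a,-)$ is dense for $\iota$ exactly when it contains every arrow from $a$ to an object of $\mathcal W$.

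Factor $a$ through its mapping cylinder, as an inclusion $A\subset\mathrm{Cyl}(a)$ followed by a weak equivalence $w:\mathrm{Cyl}(a)\to B$. This gives an arrow $a\to w$ in $\mathcal F$, with $w\in\mathcal W$. The induced map $\{w,h\}\to\{a,h\}$ is a pullback of
$$K^{\mathrm{Cyl}(a)}\to K^A\times_{L^A}L^{\mathrm{Cyl}(a)},$$
so it is an epimorphism by Proposition 2.1.2(iii). Therefore $\chi_h^{-1}$ inverts the inclusion of every dense subfunctor of a representable. It follows that $\chi_h\cong\iota\psi$ for some geometric morphism $\psi$.

Let $\chi_f$ classify $f$, so that $\chi_f\, i\cong\chi_h$. By Proposition 3.1.1(i), we have isomorphisms of arrows
$$i^*(f\otimes M)\cong i^*\chi_f^*(\gamma\otimes M)\cong\psi^*\iota^*(\gamma\otimes M)\cong\psi^*\big((\iota^{-1}\gamma)\otimes M\big).$$
The last arrow is invertible, because $\iota^{-1}\gamma$ is an objectwise weak equivalence. ∎

**Definition 3.2.2.** Let $i:X\to\widehat C$ be an embedding. An object $Z\in\mathbb D(C)$ is a *hypersheaf* if $\mathrm{Hom}(f\otimes M,Z)$ is bijective for all $f$ and $M$ as in Theorem 3.2.1.

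This notion depends on $\mathbb D$ and $i$, but not on $\mathbb E$.

**Corollary 3.2.3.** *Let $i:X\to\widehat C$ be an embedding.*

(i) *If $\mathbb E$ satisfies (Dir), then $i_*$ takes its values in hypersheaves.*

(ii) *If $\mathbb E$ is local, then the unit $Z\to i_*i^*Z$ is invertible on the stalks at all points of $X$.*

(iii) *If $Z$ is a hypersheaf and $i^{-1}$ inverts $\coprod_m y(c_m)\to y(c)$, then $Z(c)$ is the product of the $Z(c_m)$ in $\mathbb D(e)$.*

*Proof.* Point (i) follows from the theorem by adjunction. For (ii), locality implies that $i^*$ inverts the unit, and we apply Proposition 3.1.1(ii). Point (iii) is the definition, applied to the given map. ∎

### 3.3 Local extensions as families of subcategories

For a topos $X$, let $\mathcal P(X)$ be the directed poset of its small full generating subcategories which are closed under finite limits. Each $C\in\mathcal P(X)$ gives an embedding $i_C:X\to\widehat C$. For a local extension, let $N_C\subset\mathbb D(C)$ be the essential image of $(i_C)_*$. The following reduction to sites is a variant of the one in [Al, §§6–7].

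**Proposition 3.3.1.** *Two local extensions of $\mathbb D$ which have the same subcategories $N_C$, for all $X$ and all $C\in\mathcal P(X)$, are equivalent.*

*Proof.* Let $\varphi:X\to Y$ and $B\in\mathcal P(Y)$. Choose $C\in\mathcal P(X)$ containing $\varphi^{-1}(B)$, and let $u:B\to C$ be the restriction of $\varphi^{-1}$. It is flat, and $i_B\varphi\cong u^\natural i_C$ canonically. By (1),
$$(i_B)_*\varphi_*\cong u^*(i_C)_*. \tag{2}$$

For $\varphi=\mathrm{id}$, this shows that restriction gives an equivalence $N_{C'}\to N_C$ whenever $C\subset C'$. So $\mathbb E(X)$ is equivalent to the pseudolimit $N(X)$ of the $N_C$. For general $\varphi$, it shows that $\varphi_*$ corresponds to the functor $(Z_C)_C\mapsto(u^*Z_C)_B$.

The isomorphisms (2) are mates of the images under $\mathbb E$ of canonical 2-cells, so they are compatible with composition. For the same reason, a transformation $\varphi^{-1}\Rightarrow\psi^{-1}$ acts through its restriction to $B$, which is a 2-cell of $\mathbf{Cat}$. Thus the pseudofunctor of direct images of $\mathbb E$ is equivalent to $N$, which is defined from $\mathbb D$ and the $N_C$ alone.

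If $X=\widehat A$ and $C$ contains the representables, then $i_C\cong\widehat y$, for $y:A\to C$. The identification of $N(\widehat A)$ with $\mathbb D(A)$ is therefore $Z\mapsto y^*Z_C$. Its pseudonaturality constraint at $w:A\to A'$ is induced by the canonical transformation $y\Rightarrow uyw$, where $u$ is the restriction of $w^*$. So this identification is also independent of $\mathbb E$. We conclude by passing to left adjoints. ∎

## 4 Derivators which do not extend

By Corollary 3.2.3, a local extension provides, for every presheaf, a map to a hypersheaf which is invertible on stalks. In the first three subsections we construct a derivator in which some constant presheaf admits no such map. The last subsection treats the axiom (Surj).

### 4.1 An abelian category of towers

Let $k$ be a field, $\Lambda=k[t]$ and $J=k[t,t^{-1}]/k[t]$. By *torsion* we always mean $t$-power torsion. For every vector space $G$, the $\Lambda$-module $G\otimes_kJ$ is torsion and injective.

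**Definition 4.1.1.** We define by recursion on $\alpha$ the category of *towers of length $\alpha$*, and a functor $G_\alpha$ from it to $k$-vector spaces. We write $\Phi_\alpha=G_\alpha\otimes_kJ$, with $\Lambda$ acting through $J$. Both functors are applied to longer towers by truncation.

A tower $V$ of length $\alpha$ consists of $\Lambda$-modules $V_\beta$ and $\Lambda$-linear maps $d_\beta:V_\beta\to\Phi_\beta V$, for $\beta<\alpha$. A morphism $f$ of towers is a family of $\Lambda$-linear maps $f_\beta$ such that $d_\beta f_\beta=\Phi_\beta(f)d_\beta$. We put
$$G_0V=0,\qquad G_{\beta+1}V=\big(V_\beta[t^{-1}]\big)^{\mathbb N},\qquad G_\lambda V=\operatorname*{colim}_{\gamma<\lambda}\prod_{\gamma\le\beta<\lambda}G_\beta V$$
for $\lambda$ a nonzero limit ordinal.

Finally, $\mathcal A$ is the category of towers $V$ indexed by all ordinals such that $V_\alpha=0$ for all large enough $\alpha$.

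The following observation keeps our constructions inside $\mathcal A$. It is immediate by induction on $\alpha$.

**Remark 4.1.2.** Let $V$ be any tower indexed by all ordinals. If $V_\beta$ is torsion for all $\beta\ge\gamma$, then $G_\alpha V=0$ for all $\alpha>\gamma$.

**Proposition 4.1.3.** *The category $\mathcal A$ is locally small, abelian, complete and cocomplete, and the functors $G_\alpha$ are exact. Kernels and colimits are computed levelwise. In particular, filtered colimits are exact.*

*Proof.* Local smallness is clear. Suppose that $G_\beta$ is additive and exact for all $\beta<\alpha$. Then so is $\Phi_\beta$, and the towers of length $\alpha$ form an abelian category with levelwise kernels and cokernels. The functor $G_\alpha$ is then exact, since localization, products and filtered colimits are exact. By induction, $\mathcal A$ is abelian and every $G_\alpha$ is exact.

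Let $(V^j)_j$ be a small diagram in $\mathcal A$, and choose $\gamma$ such that all the $V^j$ vanish at the levels $\ge\gamma$. Its colimit is given by $V_\alpha=\operatorname{colim}_jV^j_\alpha$, with $d_\alpha$ induced by the maps $V^j_\alpha\to\Phi_\alpha V^j\to\Phi_\alpha V$.

For the limit, define a tower $V$ and its projections recursively by
$$V_\alpha=\big(\lim\nolimits_jV^j_\alpha\big)\times_{\lim_j\Phi_\alpha V^j}\Phi_\alpha V ,$$
with $d_\alpha$ the second projection. Every cone factors uniquely through $V$, by recursion on the level. For $\alpha>\gamma$, Remark 4.1.2 gives $\Phi_\alpha V^j=0$, so $V_\alpha\cong\Phi_\alpha V$ is torsion. Applying the remark to $V$, we obtain $V_\alpha=0$ for $\alpha>\gamma+1$. Hence $V\in\mathcal A$. ∎

### 4.2 The derivator of towers

A cochain complex in $\mathcal A$ is an eventually vanishing tower of complexes of $\Lambda$-modules, the functors $\Phi_\alpha$ being applied degreewise. We use the injective model structure on complexes of $\Lambda$-modules [Ho, Theorem 2.3.13]. Its cofibrations are the monomorphisms, its weak equivalences are the quasi-isomorphisms, and its fibrations are the surjections with fibrant kernel. Bounded complexes of injective modules are fibrant.

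The next proof follows the usual construction of Reedy model structures by iterated gluing (see [Sh]). The additional point is that the factorizations must eventually vanish.

**Proposition 4.2.1.** *The category of complexes in $\mathcal A$ has a model structure whose cofibrations are the monomorphisms and whose weak equivalences are the quasi-isomorphisms. A map $f:V\to W$ is a fibration when all the maps*
$$m_\alpha(f):V_\alpha\to W_\alpha\times_{\Phi_\alpha W}\Phi_\alpha V$$
*are fibrations.*

*Proof.* Limits and colimits exist by Proposition 4.1.3. The retract and two-out-of-three axioms are clear.

Let $f$ be a fibration. Since each $\Phi_\alpha$ is exact, an induction shows that $f$ is levelwise surjective. Suppose that $f_\beta$ is a quasi-isomorphism for all $\beta<\alpha$. Then $\Phi_\alpha(f)$ is a surjective quasi-isomorphism, and so is its pullback to $W_\alpha$. Hence $f_\alpha$ is a quasi-isomorphism if and only if $m_\alpha(f)$ is one. By induction, $f$ is a trivial fibration if and only if all the $m_\alpha(f)$ are trivial fibrations.

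Consider a lifting problem of a cofibration $j$ against a fibration $f$, one of which is trivial. Once a lifting is chosen at the levels $<\alpha$, extending it to the level $\alpha$ is a lifting problem of $j_\alpha$ against $m_\alpha(f)$. This has a solution, so a lifting exists by recursion.

To factor a map $V\to W$ through a tower $U$, we recursively factor
$$V_\alpha\to W_\alpha\times_{\Phi_\alpha W}\Phi_\alpha U$$
through a complex $U_\alpha$, in the required way. Choose $\gamma$ such that $V$ and $W$ vanish at the levels $\ge\gamma$. For $\alpha>\gamma$, the map to be factored is $0\to\Phi_\alpha U$, and we make the following choices.

- For a cofibration followed by a trivial fibration, we take $U_\alpha=\Phi_\alpha U$.
- For a trivial cofibration followed by a fibration, we take $U_\alpha=\mathrm{Cone}(\mathrm{id}_{\Phi_\alpha U})[-1]$.

In the second case, $U_\alpha$ is acyclic and surjects onto $\Phi_\alpha U$ with kernel $\Phi_\alpha U[-1]$. The complex of vector spaces $G_\alpha U$ is a degreewise finite sum of bounded complexes. So this kernel is a product of bounded complexes of injective modules, and is fibrant.

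In both cases $U_\alpha$ is torsion for all $\alpha>\gamma$. By Remark 4.1.2, $U_\alpha=0$ for $\alpha>\gamma+1$. ∎

By Theorem 2.1.1(i), the derived categories
$$\mathbb D_{\mathcal A}(A)=D(\mathcal A^{A^{op}})$$
form a derivator. For a complex $V$ in $\mathcal A$, put
$$Q_\alpha V=\mathrm{Cone}(d_\alpha:V_\alpha\to\Phi_\alpha V).$$
The functor $Q_\alpha$ preserves quasi-isomorphisms, and it gives us control over products in $D(\mathcal A)$.

**Corollary 4.2.2.** *The functors $V\mapsto H^n(Q_\alpha V)$ on $D(\mathcal A)$ are corepresentable. In particular, they preserve products.*

*Proof.* Let $\Lambda_\alpha$ be the tower equal to $\Lambda$ at the level $\alpha$ and to zero elsewhere. Then $\mathrm{Hom}_{\mathcal A}(\Lambda_\alpha,V)=\ker d_\alpha$. If the complex $V$ is fibrant, then $d_\alpha$ is surjective, and morphisms to $V$ in $D(\mathcal A)$ are homotopy classes of chain maps. Hence, naturally in $V$,
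$$\mathrm{Hom}_{D(\mathcal A)}(\Lambda_\alpha[-n-1],V)\cong H^{n+1}(\ker d_\alpha)\cong H^n(Q_\alpha V).\qquad∎$$

### 4.3 The obstruction to locality

Let $T$ be a dense subspace of the Baire space $\mathbb N^{\mathbb N}$. If $T$ is countable, it is homeomorphic to $\mathbb Q$. Let $C$ be the poset of open subsets of $T$, and $i:\mathbf{Sh}(T)\to\widehat C$ the usual embedding.

For each $r\in\mathbb N$, the open sets
$$T_{r,m}=\{x\in T: x_r=m\},\qquad m\in\mathbb N,$$
form a partition of $T$. Given a nonempty open set $U$, for $r$ large enough $U$ meets $T_{r,m}$ for every $m$.

Let $F\in\mathbb D_{\mathcal A}(C)$ be the constant presheaf whose value is the complex with the tower $\Lambda_0$ in every degree and zero differential.

**Proposition 4.3.1.** *No morphism from $F$ to a hypersheaf is invertible on all stalks.*

*Proof.* Suppose that $F\to Z$ is such a morphism. We regard $Z$ as a presheaf of complexes in $\mathcal A$, and $H^n$ denotes cohomology presheaves. Filtered colimits in $\mathcal A$ are exact and levelwise, so stalks are ordinary colimits and commute with $H^n$ and with passing to a level. We deduce the following, for all $n\in\mathbb Z$.

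(a) The presheaf $H^n(Z_0)$ has a global section none of whose germs is torsion, namely the image of $1\in\Lambda$.

(b) For $\beta\ge1$, the presheaf $H^n(Z_\beta)$ has zero stalks.

Moreover, Corollaries 3.2.3(iii) and 4.2.2 give:

(c) For all $\beta$ and $r$, restriction is a bijection $H^n(Q_\beta Z)(T)\to\prod_mH^n(Q_\beta Z)(T_{r,m})$.

Call a global section *nowhere zero* if its restriction to every nonempty open set is nonzero. We claim that, for every $\alpha\geq1$ and every $n$, the presheaf $H^n(G_\alpha Z)$ has a nowhere zero section. This gives a contradiction: $Z(T)$ is a complex in $\mathcal A$, so $G_\alpha Z(T)=0$ for large $\alpha$.

We prove the claim by induction on $\alpha$, for all $n$ at once. By exactness,
$$H^n(G_{\beta+1}Z)=\big(H^n(Z_\beta)[t^{-1}]\big)^{\mathbb N}.$$
So for $\alpha=\beta+1$ it suffices to find, in each degree, a sequence of global sections $\sigma_r$ of the cohomology of $Z_\beta$ such that:

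($*$) for every nonempty open set $U$, some $\sigma_r|_U$ is not torsion.

For $\beta=0$, this is given by (a).

Let $\beta\ge1$, and let $g$ be a nowhere zero section of $H^n(G_\beta Z)$. All the germs of $g$ are nonzero. Consider the exact sequence of presheaves of $\Lambda$-modules
$$H^n(Z_\beta)\longrightarrow H^n(G_\beta Z)\otimes_kJ\xrightarrow{\ q\ }H^n(Q_\beta Z)\xrightarrow{\ \partial\ }H^{n+1}(Z_\beta).$$
By (b), $q$ is injective on stalks. By (c), for each $r$ there is a global section $\tau_r$ of $H^n(Q_\beta Z)$ such that
$$\tau_r|_{T_{r,m}}=q(g\otimes t^{-m-1})|_{T_{r,m}}\quad\text{for all }m.$$
At a point $x\in T_{r,m}$, the germ of $t^m\tau_r$ is $q(g_x\otimes t^{-1})$, which is nonzero.

Given a nonempty open set $U$, choose $r$ such that $U$ meets every $T_{r,m}$. Then $t^m\tau_r|_U\neq0$ for all $m$, so $\tau_r|_U$ is not torsion. The kernel of $\partial$ over $U$ is a torsion module, so $\partial\tau_r|_U$ is not torsion either. The sections $\sigma_r=\partial\tau_r$ therefore satisfy ($*$) in degree $n+1$. Since $n$ is arbitrary, the claim holds for $\beta+1$.

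Finally, let $\lambda$ be a nonzero limit ordinal. By exactness,
$$H^n(G_\lambda Z)(U)=\operatorname*{colim}_{\gamma<\lambda}\prod_{\gamma\le\beta<\lambda}H^n(G_\beta Z)(U).$$
A family represents zero in this colimit only if it is eventually zero. So any family $(g_\beta)_{1\le\beta<\lambda}$ of nowhere zero sections represents a nowhere zero section. This completes the induction. ∎

We can now disprove the existence part of the conjecture.

**Theorem 4.3.2.** *The derivator $\mathbb D_{\mathcal A}$ has no local extension to any domain containing $\mathbf{Sh}(T)$. In particular, it has no local extension to all toposes, nor to the toposes with enough points.*

*Proof.* In a local extension, the unit $F\to i_*i^*F$ would be a morphism to a hypersheaf which is invertible on all stalks, by Corollary 3.2.3. This contradicts Proposition 4.3.1. ∎

**Remark 4.3.3.** The proof uses (Dir) and (Loc) only for the single embedding $i$, and it does not require the categories $\mathbb E(X)$ to be locally small. The space $T$ is nowhere locally compact. By contrast, on locally compact Hausdorff spaces Volpe [Vo] has developed sheaf theory with coefficients in any complete and cocomplete stable ∞-category.

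### 4.4 The obstruction to conservativity

One may try to give up (Loc), and to exclude degenerate extensions by (Surj) instead. This fails for a familiar derivator. Let $\mathbb D$ be the opposite of the derivator of abelian groups, so that $\mathbb D(e)=D(\mathbb Z)^{op}$. By Pontryagin duality, it is the derivator of compact abelian groups. The proof adapts the folklore fact that an atomless complete Boolean algebra carries no nonzero cosheaf.

**Theorem 4.4.1.** *No extension of $\mathbb D$ to all toposes satisfies both (Dir) and (Surj).*

*Proof.* Assume (Dir). Let $B$ be a nontrivial atomless complete Boolean algebra, with the embedding $i:\mathbf{Sh}(B)\to\widehat B$. Let $Z$ be in the image of $i_*$, and put $H(b)=H^n(Z(b))$. This is a covariant functor from $B$ to abelian groups. By Corollary 3.2.3, it sends disjoint joins to direct sums.

Let $h\in H(b)$. For $b'\le b$, let $h_{b'}$ be the first component of $h$ in $H(b')\oplus H(b\setminus b')$. The set of those $b'$ with $h_{b'}=0$ is closed downwards and under disjoint joins, so it has a largest element $b_0$. If $b_0\ne b$, we can partition $b\setminus b_0$ into infinitely many nonzero pieces. Then $h$ has infinitely many nonzero components in a direct sum, which is impossible. So $h=0$, and hence $Z=0$.

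By adjunction, every object in the image of $i^*$ is initial, so $i^*$ inverts every morphism. The surjection $\mathbf{Sh}(B)\to\mathbf{Set}$ factors through $i$, so it violates (Surj). ∎

## 5 Extensions of presentable derivators

We now consider the derivators $\mathbb D_{\mathcal C}(A)=\mathrm{Ho}\,\mathrm{Fun}(A^{op},\mathcal C)$, where $\mathcal C$ is a presentable ∞-category. These are the derivators of combinatorial model categories. We say that $\mathbb D_{\mathcal C}$ is *compactly generated* when $\mathcal C$ is so.

### 5.1 Existence on all toposes

Let $\mathrm{Hyp}(X)$ be the presentable ∞-category obtained from the simplicial objects of $X$ by inverting the local weak equivalences. The following proposition is a formal consequence of the properties of Lurie's tensor product [HA, §4.8.1]. It complements [Al, Theorem 10.18], which assumes enough points.

**Proposition 5.1.1.** *The formula $\mathbb H_{\mathcal C}(X)=\mathrm{Ho}(\mathrm{Hyp}(X)\otimes\mathcal C)$ defines an extension of $\mathbb D_{\mathcal C}$ to all toposes, satisfying (Sum), (Dir), (Ét), (Foc) and (Loc). If $\mathcal C$ is compactly generated, it also satisfies (Surj) and (Pt).*

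*Proof.* By Proposition 2.1.2, inverse images induce colimit-preserving functors on $\mathrm{Hyp}$, pseudofunctorially, and $\mathrm{Hyp}(\widehat A)$ is the ∞-category of presheaves of spaces on $A$. So $\mathbb H_{\mathcal C}$ is an extension, and (Dir) follows from the adjoint functor theorem.

The ∞-category $\mathrm{Hyp}(X)\otimes\mathcal C$ is that of limit-preserving functors $\mathcal C^{op}\to\mathrm{Hyp}(X)$. In this description, the right adjoint of a functor $L\otimes\mathcal C$ is composition with the right adjoint of $L$. The axioms (Sum) and (Loc) hold for $\mathrm{Hyp}$, the latter because $\varphi^{-1}\varphi_*K\cong K$ for an embedding $\varphi$ and a fibrant $K$. Hence they hold for $\mathbb H_{\mathcal C}$.

For $j$ étale, the left adjoint $j_!$ of $j^{-1}$ preserves local weak equivalences, and the canonical map $j'_!\varphi'^{-1}\to\varphi^{-1}j_!$ is invertible. Tensoring with $\mathcal C$ and passing to right adjoints gives (Ét).

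If $\varphi$ is focal, then $\varphi^{-1}$ has a left adjoint preserving local weak equivalences. So $\varphi^*$ is the right adjoint of a functor $L\otimes\mathcal C$, and is given by composition with $\varphi^{-1}$. It is conservative when $\varphi$ is a surjection, by Proposition 2.1.2(ii). This gives (Foc).

If $\mathcal C$ is compactly generated, then $\mathrm{Hyp}(X)\otimes\mathcal C$ consists of the left exact functors $(\mathcal C^\omega)^{op}\to\mathrm{Hyp}(X)$. Inverse images are left exact on $\mathrm{Hyp}$, so every $\varphi^*$ is composition with $\varphi^{-1}$. This gives (Surj), and (Pt) follows from (Surj) and (Sum). ∎

### 5.2 Uniqueness on toposes with enough points

For compactly generated derivators, hyperdescent allows us to remove the conservativity hypothesis from the uniqueness theorem [Al, Theorem 7.14].

**Theorem 5.2.1.** *Let $\mathcal C$ be compactly generated. On a domain consisting of toposes with enough points, every local extension of $\mathbb D_{\mathcal C}$ is equivalent to $\mathbb H_{\mathcal C}$.*

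*Proof.* By adjunction, $Z\in\mathbb D_{\mathcal C}(C)$ is a hypersheaf if and only if $\mathrm{Map}(M,Z)$ is a hypersheaf of spaces for every $M\in\mathcal C$. By the Yoneda lemma, a map between hypersheaves of spaces which becomes a local weak equivalence in the topos is an equivalence.

Consider a local extension, an embedding $i:X\to\widehat C$ and a hypersheaf $Z$. By Corollary 3.2.3, the unit $\eta:Z\to i_*i^*Z$ is a map of hypersheaves which is invertible on stalks. If $M$ is compact, $\mathrm{Map}(M,-)$ commutes with stalks. As $X$ has enough points, $\mathrm{Map}(M,\eta)$ becomes a local weak equivalence in $X$, so it is an equivalence. The compact objects generate $\mathcal C$, so $\eta$ is invertible.

Thus, for every local extension, $N_C$ is the category of all hypersheaves. We conclude by Proposition 3.3.1. ∎

## 6 The derivator of a commutative ring

Let $R$ be a commutative ring, and let $D(X,R)$ be the unbounded derived category of $R$-modules in a topos $X$. The derivator $\mathbb D_R(A)=D(\widehat A,R)$ is compactly generated, so Theorem 5.2.1 determines its local extensions on toposes with enough points. In this section we show that, on the remaining toposes, uniqueness depends on the ring.

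### 6.1 Extensions attached to faithfully flat modules

For a faithfully flat $R$-module $P$, consider the Verdier quotient
$$\mathbb E_P(X)=D(X,R)/\mathcal T_P(X),\qquad \mathcal T_P(X)=\{F\in D(X,R): F\otimes_RP\cong0\}.$$
Taking $P=R$ gives $X\mapsto D(X,R)$, which we call the *standard extension*.

**Proposition 6.1.1.** *$\mathbb E_P$ is an extension of $\mathbb D_R$ to all toposes, and it satisfies all seven axioms.*

*Proof.* Inverse images are exact and commute with $-\otimes_RP$, so they descend to the quotients. If $X$ has enough points, faithful flatness applied to the stalks gives $\mathcal T_P(X)=0$. Hence $\mathbb E_P$ is an extension of $\mathbb D_R$ and satisfies (Pt). The axiom (Sum) is clear.

The subcategory $\mathcal T_P(X)$ is the kernel of a colimit-preserving endofunctor of the presentable derived ∞-category. By [HTT, 5.5.4.15 and 5.5.4.16], the quotient functor therefore has a fully faithful right adjoint, with image $\mathcal T_P(X)^\perp$. By adjunction, $R\varphi_*$ preserves these orthogonals, which gives (Dir). For an embedding $\varphi$ and a K-injective complex $I$, we have $\varphi^{-1}\varphi_*I\cong I$. So $R\varphi_*$ is fully faithful, which gives (Loc).

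For $j$ étale, the left adjoint $j_!$ of $j^{-1}$ on modules is exact and commutes with $-\otimes_RP$. So the adjunction and the isomorphism $j'_!\varphi'^{-1}\cong\varphi^{-1}j_!$ descend to the quotients. Passing to right adjoints gives (Ét).

Finally, if $\varphi$ is a surjection and $\varphi^{-1}F\otimes_RP\cong0$, then $F\otimes_RP\cong0$. So the triangulated functor $\varphi^*$ reflects zero objects. This gives (Surj), and in particular (Foc). ∎

We can now disprove the uniqueness part of the conjecture.

**Theorem 6.1.2.** *Let $R$ be the ring of locally constant functions from the Cantor space $S$ to a field $k$. Then $\mathbb D_R$ has continuum many pairwise inequivalent extensions to all toposes, each satisfying all seven axioms.*

*Proof.* For an open set $W\subset S$, let $I_W$ be the ideal of functions vanishing outside $W$. The maximal ideals of $R$ are the $I_{S\setminus\{s\}}$, and every $R$-module is flat. So, for every regular open set $U$, the module
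$$P_U=R/I_U\ \oplus\ \bigoplus_{s\in S}R/I_{S\setminus\{s\}}$$
is faithfully flat. We show that the extension $\mathbb E_{P_U}$ determines $U$.

Let $\mathcal O$ be the sheaf of locally constant $k$-valued functions on $S$, on which $R$ acts by multiplication. For a nonempty clopen set $V$, let $X_V$ be the double negation subtopos of $\mathbf{Sh}(V)$, and let $F_V$ be the inverse image of $\mathcal O$ in $X_V$.

The sheaf $\mathcal O\otimes_RR/I_W$ is the quotient of $\mathcal O$ by the extension by zero of $\mathcal O|_W$. Its inverse image in $X_V$ vanishes if and only if $W$ pulls back to the whole of $X_V$, that is, if and only if $W\cap V$ is dense in $V$. This always holds for $W=S\setminus\{s\}$. Since $U$ is regular open, we obtain
$$F_V\in\mathcal T_{P_U}(X_V)\iff V\subset U .$$

Choose an embedding $i:X_V\to\widehat C$, and an object of $\mathbb D_R(C)$ whose sheafification is $F_V$. In the extension $\mathbb E_{P_U}$, the functor $i^*$ sends this object to zero if and only if $V\subset U$. This property is invariant under equivalence of extensions. As $U$ is the union of the clopen sets that it contains, it is determined by the equivalence class of $\mathbb E_{P_U}$. Finally, $S$ has continuum many regular open sets. ∎

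### 6.2 The noetherian case

For an embedding $i:X\to\widehat C$, let $a:\mathbb D_R(C)\to D(X,R)$ be the sheafification functor, and let $\rho$ be its fully faithful right adjoint. We first recall the standard description of hypersheaves of complexes.

**Proposition 6.2.1.** *If $Z\in\mathbb D_R(C)$ is a hypersheaf, then $Z\cong\rho aZ$. Consequently $\mathrm{Hom}(F,Z)\cong\mathrm{Hom}(aF,aZ)$ for all $F$, and $a$ reflects isomorphisms between hypersheaves.*

*Proof.* By Corollary 3.2.3 for the standard extension, the unit $\eta:Z\to\rho aZ$ is a map of hypersheaves. It induces isomorphisms on cohomology sheaves. So each $\mathrm{Map}(R[n],\eta)$, for $n\in\mathbb Z$, becomes a local weak equivalence in $X$, and is therefore an equivalence. ∎

The proof of our last theorem uses two classical results. By Barr's theorem [Ba], every topos admits a surjection from the topos of sheaves on a complete Boolean algebra. By Neeman's theorem [Ne], if $R$ is noetherian then its residue fields generate $D(R)$ as a localizing subcategory.

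**Theorem 6.2.2.** *Let $R$ be a commutative noetherian ring. Every extension of $\mathbb D_R$ to all toposes which satisfies (Dir), (Loc), (Ét) and (Surj) is equivalent to the standard one.*

*Proof.* Let $\mathbb E$ be such an extension. Let $X$ be a topos, $C\in\mathcal P(X)$ and $i=i_C$. The reflective subcategory $N_C$ consists of hypersheaves. By Proposition 3.3.1, it suffices to prove that it contains all of them, since this then applies to the standard extension too.

Let $\mathcal K_C$ be the class of objects $F\in\mathbb D_R(C)$ such that $i^*F$ is initial. Equivalently, $\mathrm{Hom}(F,Z)=0$ for all $Z\in N_C$.

*Step 1: $N_C$ is stable under $Z\mapsto Z[-1]$.* Let $\Gamma$ be the group $\mathbb Z$, seen as a category with one object. Let $X'$ be the topos of objects of $X$ equipped with an automorphism, with its embedding $i':X'\to\widehat{C\times\Gamma}$. We have a commutative diagram
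$$\begin{array}{ccccc}
X&\xrightarrow{\ s\ }&X'&\xrightarrow{\ p\ }&X\\
{\scriptstyle i}\downarrow&&{\scriptstyle i'}\downarrow&&{\scriptstyle i}\downarrow\\
\widehat C&\xrightarrow{\ s\ }&\widehat{C\times\Gamma}&\xrightarrow{\ p\ }&\widehat C
\end{array}$$
where $s^{-1}$ forgets the automorphism and $p^{-1}$ equips an object with its identity. The left square is a pullback along an étale morphism, and both rows compose to the identity.

By (Ét) and the pasting of base change maps, $s^*$ inverts the base change map $p^*i_*\to i'_*p^*$ of the right square. Since $s^*:\mathbb D_R(C\times\Gamma)\to\mathbb D_R(C)$ is conservative, this map is invertible. So for $Z=i_*E$ we have
$$p_*p^*Z\cong p_*i'_*p^*E\cong i_*p_*p^*E\in N_C .$$
The left-hand side is the cohomology of $\mathbb Z$ acting trivially on $Z$, namely $Z\oplus Z[-1]$. A reflective subcategory is closed under retracts, so $Z[-1]\in N_C$.

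*Step 2: if $F\in\mathcal K_C$, then $aF=0$.* Suppose that $aF\ne0$. By Neeman's theorem, there is a residue field $\kappa$ of $R$ such that $F'=F\otimes^L_R\kappa$ satisfies $aF'\neq0$. For $Z\in N_C$, Step 1 shows that $\mathrm{RHom}_R(F,Z)$ has cohomology only in degrees $\ge1$. Therefore
$$\mathrm{Hom}(F',Z)\cong\mathrm{Hom}_{D(R)}(\kappa,\mathrm{RHom}_R(F,Z))=0,$$
and $F'\in\mathcal K_C$.

Choose $n$ with $H^n(aF')\ne0$, and a Barr cover $\varphi:Y\to X$. Since $Y$ is Boolean, the zero locus of a local section has a complement. After replacing $Y$ by a nontrivial open subtopos, we may thus assume that $\varphi^{-1}H^n(aF')$ has a global section which vanishes nowhere. It then contains the constant sheaf $\kappa_Y$.

The category of $\kappa$-modules in $Y$ is generated by the extensions by zero $\kappa_U$, for $U$ open. The subobjects of $\kappa_U$ are the $\kappa_V$ with $V\le U$, and they are direct summands. By Baer's criterion every object is injective, so every short exact sequence splits. Consequently $\kappa_Y[-n]$ is a direct summand of $\varphi^{-1}aF'$ in $D(Y,R)$.

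Choose $C'\in\mathcal P(Y)$ containing $\varphi^{-1}(C)$, and let $u:C\to C'$ be the restriction of $\varphi^{-1}$. By (1), we have $i_{C'}^*u_!F'\cong\varphi^*i^*F'$. This object is initial, because $\varphi^*$ is a left adjoint. So $u_!F'\in\mathcal K_{C'}$. The same formula for the standard extension reads $au_!F'\cong\varphi^{-1}aF'$. By Proposition 6.2.1, the constant presheaf $\kappa[-n]$ then belongs to $\mathcal K_{C'}$.

This means that $\pi^*(\kappa[-n])$ is initial, where $\pi:Y\to\mathbf{Set}$ is the canonical morphism. So $\pi^*$ inverts $0\to\kappa[-n]$. But $\pi$ is a surjection because $Y$ is nontrivial, which contradicts (Surj).

*Step 3: every hypersheaf $F$ belongs to $N_C$.* Let $F''$ be a cone of the unit $\eta:F\to i_*i^*F$, and let $Z\in N_C$. By Step 1, both $\mathrm{Hom}(\eta,Z)$ and $\mathrm{Hom}(\eta,Z[-1])$ are bijective. The long exact sequence gives $\mathrm{Hom}(F'',Z)=0$, so $F''\in\mathcal K_C$. By Step 2, $a\eta$ is invertible. Since $\eta$ is a map of hypersheaves, it is invertible by Proposition 6.2.1. ∎
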